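\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[The Sarnak conjecture for automatic sequences]{A short proof of the Sarnak conjecture\\ for automatic sequences}
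\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M\"ullner's theorem that the dynamical system of an automatic sequence is orthogonal to the M\"obius function.
The proof cuts the digits into three blocks. It needs only the Cauchy--Schwarz inequality, Parseval's identity, the convergence of finite Markov chains and classical facts about primes.
It applies to every automaton and to every bounded aperiodic multiplicative function, and the convergence is uniform over the orbit closure.
\end{abstract}

\maketitle

\section{Introduction}

Sarnak \cite{Sarnak} proposed the following expression of the randomness of the M\"obius function $\mu$.

\begin{conjecture}
If $S$ is a continuous map of zero topological entropy on a compact metric space $X$, then $\sum_{n\le N}\mu(n)f(S^nx)=o(N)$ for all $f\in C(X,\C)$ and $x\in X$.
\end{conjecture}

A sequence $a$ with finitely many values gives rise to a \emph{symbolic dynamical system} $(X,S)$. Here $S$ is the left shift and $X$ is the closure of $\{S^ra:r\ge0\}$ in the product topology. For automatic sequences the conjecture was settled in stages:
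\begin{itemize}
\item Orthogonality to $\mu$ was first shown for the Thue--Morse sequence \cite{IK,DT,MR10}, for the Rudin--Shapiro sequence \cite{MR15}, and for invertible \cite{Drmota,FKLM} and synchronizing \cite{DDM} automata.
\item M\"ullner \cite{Mullner} proved the general case. He attaches a group-valued transducer to the automaton, studies its representations, and applies a matrix version of the type~I and type~II estimates of Mauduit and Rivat \cite{MR15}.
\item Lema\'nczyk and M\"ullner \cite{LM} gave an ergodic proof for primitive automata, valid for all bounded aperiodic multiplicative functions. It uses group extensions, joinings and the structure of centralizers of substitution systems.
\end{itemize}
There are two further approaches. M\"ullner and Shubin \cite{MS} treat primes in several bases at once, by means of the group structure and the Gowers norm bounds of \cite{BKM}. Drappeau and M\"ullner \cite{DM} bound sums against automatic sequences by two-point correlations, which opens a route through the much deeper two-point Chowla and Elliott results of the recent preprint \cite{OpenAI}.

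Our aim is a direct proof of M\"ullner's theorem \cite[Theorem 1.2]{Mullner}.

\begin{theorem}\label{th:sarnak}
Let $(X,S)$ be the symbolic dynamical system of a complex valued automatic sequence, and let $f\in C(X,\C)$. Then, uniformly in $x\in X$,
\[
\sum_{n\le N}\mu(n)f(S^nx)=o(N).
\]
\end{theorem}

A function $u:\N\to\C$ is \emph{aperiodic} if its mean value on every arithmetic progression is zero. That $\mu$ is aperiodic is a classical form of the prime number theorem in progressions; it is also the periodic case of Theorem~\ref{th:sarnak}. We prove the following more general statement.

\begin{theorem}\label{th:main}
Let $a$ be a complex valued automatic sequence, and let $u$ be bounded, multiplicative and aperiodic. Then, uniformly over integers $r\ge0$,
\[
\sum_{n\le N}u(n)a(n+r)=o(N).
\]
\end{theorem}

The method is as follows. Write $n=n_2K^2+n_1K+n_0$, where $K$ is a large fixed power of the base. An automaton passes only one state from each block of digits to the next, so $a(n)$ is a sum of boundedly many products $f_2(n_2)f_1(n_1)f_0(n_0)$. We show that such a product is almost orthogonal to every bounded multiplicative function when $f_1$ has small Fourier coefficients, whatever $f_0$ and $f_2$ are. To make these coefficients small, we subtract from $a$ the essentially periodic sequence obtained by replacing $n_2$ with a standard representative.

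\begin{remark}
Several steps follow known ideas. The passage to bilinear sums over small primes is that of Daboussi \cite{Daboussi}, K\'atai \cite{Katai} and Bourgain, Sarnak and Ziegler \cite{BSZ}. Isolating a window of digits by shifts is due to Mauduit and Rivat \cite{MR10,MR15}; see also Bourgain \cite{Bourgain}. Splittings into a structured and a uniform part appear in \cite{Mullner,BKM}, cancellation between two paths with the same endpoints in \cite[Section 4.1]{Mullner}, and Lemma~\ref{le:shifts} in \cite{DDM,Mullner}.

To our knowledge two points are new. The splitting in Definition~\ref{def:b} needs neither groups nor synchronizing words. The type~II estimate, Proposition~\ref{pr:typeII}, comes down to the fact that an integer has few prime factors. No result of the papers just cited is assumed.
\end{remark}

\begin{remark}
We do not recover the power savings of \cite{Mullner}, nor the separate theorem on prime subsequences proved there.
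\end{remark}

Section~\ref{sec:chain} defines the structured part of $a$. Section~\ref{sec:reduction} reduces both theorems to a bound for the remainder. Section~\ref{sec:principle} derives this bound from a general statement about products, whose proof is given in Section~\ref{sec:technical}.

\subsection{Definitions}

We write $\N_0=\N\cup\{0\}$ and $\e(x)=\exp(2\pi ix)$. The distance from $x$ to the nearest integer is $\|x\|$, and $\omega(n)$ is the number of distinct prime factors of $n$. The symbol $\E$ denotes an average. Ranges written $n\le N$ start at $1$, and ranges written $m<K$ start at $0$. A function is \emph{$1$-bounded} if its modulus is at most $1$. Unless we say otherwise, implied constants may depend only on the automaton and on $\sup|u|$.

Let $k\ge2$. An automaton consists of a finite set $Q$, an initial state $q_0$, a transition function $\delta:Q\times\{0,\dots,k-1\}\to Q$ and an output function $\tau:Q\to\C$. Let $s(n)$ be the state reached from $q_0$ on reading the base $k$ digits of $n\in\N_0$, most significant first. The sequence $a=\tau\circ s$ is called \emph{automatic}. We normalize $\tau$ to be $1$-bounded.

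After adding a new initial state that ignores leading zeros, we have $s(kn+d)=\delta(s(n),d)$ for all $n\ge0$ and $d<k$. Conversely, any finite-valued $s$ for which $s(kn+d)$ is determined by $s(n)$ and $d$ comes from an automaton. For $m<k^\lambda$, let $\delta_\lambda(q,m)$ be the state reached from $q$ on reading $m$, padded to $\lambda$ digits. Then
\begin{equation}\label{eq:state}
s(nk^\lambda+m)=\delta_\lambda(s(n),m).
\end{equation}
In particular, $k$ can be replaced by any of its powers without changing $Q$ or $s$.

\section{The Associated Markov Chain}\label{sec:chain}

\subsection{Automaton to Markov chain}

Put $R=|Q|!$ and
\[
y(n)=(s(n),\,n\bmod R)\in Y:=Q\times\Z/R\Z .
\]
The step $(q,\rho)\mapsto(\delta(q,d),k\rho+d)$, with a uniformly random digit $d$, defines a Markov chain on $Y$. Started at $y(n)$, it is after $\ell$ steps at $y(nk^\ell+z)$, with $z<k^\ell$ uniformly random. Its closed communicating classes are called \emph{final components}.

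Replacing $k$ by $k^j$ leaves $R$ and $y$ unchanged and raises the transition matrix to the power $j$. Taking for $j$ a large multiple of the periods of all final components, we assume from now on that \emph{$k>|Q|$ and every final component has period $1$}.

\begin{definition}
An integer $n\ge0$ is \emph{final} if $y(n)$ lies in a final component. For final $n,n'$ we write $n\sim n'$ if $y(n)$ and $y(n')$ lie in the same component and $n\equiv n'\pmod R$.
\end{definition}

\begin{lemma}\label{le:markov}
There is $\theta\in(0,1)$ such that the following holds for all $\ell\ge0$.
\begin{enumerate}
\item[(i)] For every $n$, the proportion of $z<k^\ell$ for which $nk^\ell+z$ is not final is $O(\theta^\ell)$.
\item[(ii)] If $n\sim n'$, then $nk^\ell+z\sim n'k^\ell+z$ for all $z<k^\ell$, and every $1$-bounded $\phi:Y\to\C$ satisfies
\[
\E_{z<k^\ell}\phi(y(nk^\ell+z))=\E_{z<k^\ell}\phi(y(n'k^\ell+z))+O(\theta^\ell).
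\]
\end{enumerate}
\end{lemma}

\begin{proof}
Appending digits preserves $\sim$ because final components are closed. The estimates are the two basic convergence theorems for finite Markov chains \cite[Chapters III and IV]{KS}. The probability of being outside the final components decays exponentially, and within a final component of period $1$ the distribution converges exponentially fast to a limit independent of the starting state.
\end{proof}

\subsection{The structured part}

Given $K\ge2$, we write every $n\in\N_0$ as
\begin{equation}\label{eq:blocks}
n=n_2K^2+n_1K+n_0,\qquad 0\le n_0,n_1<K .
\end{equation}

\begin{definition}\label{def:b}
If $m$ is final, let $m^*$ be the least integer with $m^*\sim m$. Otherwise let $m^*=m$. For $\lambda\ge2$ and $K=k^\lambda$ put
\[
b_\lambda(n)=a(n_2^*K^2+n_1K+n_0).
\]
\end{definition}

\begin{example}
For the Thue--Morse sequence with values $\pm1$ we can take $|Q|=R=2$ and $k=4$. Every $m$ is final and $m^*=m\bmod2$. Thus $b_\lambda$ has period $2K^2$, and
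\[
a(n)-b_\lambda(n)=\bigl(a(n_2)-a(n_2^*)\bigr)\,a(n_1)\,a(n_0).
\]
\end{example}

\section{Reduction of Theorems \ref{th:sarnak} and \ref{th:main}}\label{sec:reduction}

\subsection{From the orbit closure to shifts}

\begin{lemma}\label{le:shifts}
Theorem~\ref{th:main} implies Theorem~\ref{th:sarnak}.
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $f$ depends only on the coordinates $0,\dots,J$. Then $a'(n)=f(S^na)$ is a function of $s'(n)=(s(n),\dots,s(n+J))$. Since $\floor{(d+i)/k}\le i$ for $d<k$ and $i\ge0$, the tuple $s'(kn+d)$ is determined by $s'(n)$ and $d$. Hence $a'$ is automatic. The orbit of $a$ is dense in $X$, so
\[
\sup_{x\in X}\Bigl|\sum_{n\le N}\mu(n)f(S^nx)\Bigr|=\sup_{r\ge0}\Bigl|\sum_{n\le N}\mu(n)a'(n+r)\Bigr|=o(N).\qedhere
\]
\end{proof}

\subsection{Removing the structured part}

Fix a bounded multiplicative function $u$. On bounded sequences we define the seminorm
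\[
\cC(F)=\limsup_{N\to\infty}\ \sup_{r\ge0}\ \Bigl|\E_{n\le N}u(n)F(n+r)\Bigr|.
\]
The next proposition is proved in Section~\ref{sec:principle}.

\begin{proposition}\label{pr:remainder}
For $\lambda\ge2$ we have $\cC(a-b_\lambda)\ll(\log\lambda)^{-1/2}$.
\end{proposition}

Aperiodicity is needed only for the structured part.

\begin{lemma}\label{le:structured}
If $u$ is aperiodic, then $\cC(b_\lambda)=0$ for every $\lambda\ge2$.
\end{lemma}

\begin{proof}
Fix $\ell$. For large $N$ choose $\nu\ge2\lambda$ with $k^{\nu+\ell}\le N<k^{\nu+\ell+1}$. The interval $[r+1,r+N]$ is covered by $k+1$ intervals of the form $[vk^{\nu+\ell},(v+1)k^{\nu+\ell})$. Each of these consists of the $k^\ell$ blocks
\[
I_m=[mk^\nu,(m+1)k^\nu),\qquad m=vk^\ell+z,\quad z<k^\ell .
\]
By Lemma~\ref{le:markov}(i), the blocks with $m$ not final have total length $O(\theta^\ell N)$.

Let $m$ be final. For all $n\in I_m$ the state $y(n_2)$ lies in the component of $y(m)$, so $n_2^*$ depends only on $n_2\bmod R$. Thus $b_\lambda$ has period $RK^2$ on $I_m$. The contribution of this block to $\sum_{n\le N}u(n)b_\lambda(n+r)$ therefore has modulus at most
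\[
2RK^2\max_{M\le N}\ \max_{\rho}\ \Bigl|\sum_{\substack{n\le M\\ n\equiv\rho\bmod RK^2}}u(n)\Bigr|=o(N).
\]
This bound is independent of $m$ and $r$, and there are $(k+1)k^\ell$ blocks. Hence $\cC(b_\lambda)\ll\theta^\ell$ for every $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Proposition~\ref{pr:remainder}]
We have $\cC(a)\le\cC(b_\lambda)+\cC(a-b_\lambda)\ll(\log\lambda)^{-1/2}$. Let $\lambda\to\infty$.
\end{proof}

\section{A General Orthogonality Principle}\label{sec:principle}

The following definition and theorem do not involve automata.

\begin{definition}
A function $F:\N_0\to\C$ is a \emph{$(K,\eta)$-product} if, in the notation \eqref{eq:blocks},
\[
F(n)=f_2(n_2)f_1(n_1)f_0(n_0),
\]
where $f_0,f_1,f_2$ are $1$-bounded and $|\E_{m<K}f_1(m)\e(\alpha m)|\le\eta$ for all $\alpha\in\R$.
\end{definition}

\begin{theorem}\label{th:product}
Let $c,C>0$ and $\lambda\ge2$. Every $(k^\lambda,C\exp(-c\sqrt\lambda))$-product $F$ satisfies
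\[
\cC(F)\ll(\log\lambda)^{-1/2},
\]
with an implied constant depending only on $k$, $c$, $C$ and $\sup|u|$.
\end{theorem}

We prove this in Section~\ref{sec:technical}. Here we show that $a-b_\lambda$ is a sum of at most $|Q|^3$ such products.

\subsection{Fourier estimates}

For a $1$-bounded function $t:Q\to\C$ and $\alpha\in\R$ put
\[
\Phi_\lambda(q)=\E_{m<k^\lambda}t(\delta_\lambda(q,m))\e(\alpha m).
\]

\begin{proposition}\label{pr:fourier}
There is $c>0$ such that, uniformly in $t$, $\alpha$, $\lambda\ge1$ and $n\sim n'$,
\[
\Phi_\lambda(s(n))-\Phi_\lambda(s(n'))\ll\exp(-c\sqrt\lambda).
\]
\end{proposition}

\begin{proof}
Separating the $i$ leading digits gives
\begin{equation}\label{eq:rec}
\Phi_{j+i}(q)=\E_{z<k^i}\e(\alpha k^jz)\,\Phi_j(\delta_i(q,z)).
\end{equation}
By \eqref{eq:rec}, and because appending digits preserves $\sim$, both
\[
B_j=\max_{q\in Q}|\Phi_j(q)|\qquad\text{and}\qquad\Delta_j=\max_{n\sim n'}|\Phi_j(s(n))-\Phi_j(s(n'))|
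\]
are non-increasing in $j$. Also $B_0\le1$ and $\Delta_j\le2B_j$. Put $\ell=\lfloor\sqrt\lambda\rfloor$, and call a position $j<\lambda$ \emph{good} if $\|Rk^j\alpha\|\ge1/(2k)$.

\smallskip
\emph{Case 1: any $2\ell$ consecutive positions include a good one.}
Let $j$ be good and $q\in Q$. As $k>|Q|$, there are digits $0\le d<d'\le|Q|$ with $\delta(q,d)=\delta(q,d')$. Since $d'-d$ divides $R$, we have $\|(d'-d)k^j\alpha\|\ge1/(2kR)$. Combining the terms $z=d$ and $z=d'$ in \eqref{eq:rec} with $i=1$ gives
\[
B_{j+1}\le\kappa B_j,\qquad\kappa=\frac{k-2+2\cos(\pi/(2kR))}{k}<1 .
\]
There are at least $\sqrt\lambda/2-1$ good positions, so $\Delta_\lambda\le2B_\lambda\ll\kappa^{\sqrt\lambda/2}$.

\smallskip
\emph{Case 2: there are positions $j,\dots,j+2\ell-1$, none of which is good.}
We have $\|k\beta\|=k\|\beta\|$ whenever $\|\beta\|<1/(2k)$. Applying this $2\ell$ times shows that $\|Rk^j\alpha\|\le k^{-2\ell}$. Hence $|k^j\alpha-h/R|\le k^{-2\ell}$ for some integer $h$. Define $\phi(q,\rho)=\e(h\rho/R)\Phi_j(q)$ on $Y$. By \eqref{eq:rec} and \eqref{eq:state},
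\[
\Phi_{j+\ell}(s(n))=\e(-hnk^\ell/R)\E_{z<k^\ell}\phi(y(nk^\ell+z))+O(k^{-\ell}).
\]
If we replace $n$ by $n'\sim n$, the first factor is unchanged, and the average changes by $O(\theta^\ell)$ by Lemma~\ref{le:markov}(ii). Thus $\Delta_\lambda\le\Delta_{j+\ell}\ll\theta^\ell+k^{-\ell}$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:remainder}}

By \eqref{eq:state}, the difference $a(n)-b_\lambda(n)$ is the sum of
\[
\ind_{[s(n_2)=q,\ s(n_2^*)=q']}\cdot\Bigl(\ind_{[\delta_\lambda(q,n_1)=q'']}-\ind_{[\delta_\lambda(q',n_1)=q'']}\Bigr)\cdot\tau(\delta_\lambda(q'',n_0))
\]
over all $q''\in Q$ and all pairs $(q,q')$ of the form $(s(m),s(m^*))$. The three factors are $1$-bounded. Terms with $q=q'$ vanish. In the other terms $m$ is final and $m\sim m^*$, so Proposition~\ref{pr:fourier} applies to the middle factor, with $t$ the indicator function of $q''$. Each of the at most $|Q|^3$ terms is thus a $(k^\lambda,C\exp(-c\sqrt\lambda))$-product, where $c$ and $C$ depend only on the automaton. Theorem~\ref{th:product} gives the result. \qed

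\section{Technical Results}\label{sec:technical}

It remains to prove Theorem~\ref{th:product}. In the first two subsections all implied constants are absolute.

\subsection{Dilates by primes}

Step functions of mean zero become nearly orthogonal, on average, when they are dilated by distinct primes. We write $\widehat g(j)=\int_0^1g(x)\e(-jx)\,dx$.

\begin{lemma}\label{le:dilates}
Let $K\ge2$ and let $\cP$ be a finite non-empty set of primes. For $p\in\cP$ let $g_p$ be a $1$-bounded step function on $\R/\Z$ with at most $K$ jumps. Then
\[
\int_0^1\Bigl|\E_{p\in\cP}\bigl(g_p(px)-\widehat g_p(0)\bigr)\Bigr|^2dx\ll\frac{\log K}{|\cP|}.
\]
\end{lemma}

\begin{proof}
By Parseval's identity and the Cauchy--Schwarz inequality, $|\cP|^2$ times the integral is
\[
\sum_{n\ne0}\Bigl|\sum_{\substack{p\in\cP\\ p\mid n}}\widehat g_p(n/p)\Bigr|^2\le\sum_{p\in\cP}\sum_{j\ne0}\omega(pj)\,|\widehat g_p(j)|^2 .
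\]
Here $\omega(pj)\le1+\log_2|j|$. For $|j|\le K^2$ we use $\sum_j|\widehat g_p(j)|^2\le1$. For $|j|>K^2$ we use $|\widehat g_p(j)|\le K/|j|$, which follows by integrating over each step. Both ranges contribute $O(\log K)$ to the inner sum.
\end{proof}

\subsection{Sums of type II}

\begin{proposition}\label{pr:typeII}
Let $F$ be a $(K,\eta)$-product, and let $P,M,r\in\N_0$ satisfy $P^2\le K$ and $M\ge K^3$. Let $\cP$ be a non-empty set of primes $p\le P$ that do not divide $K$. For all $1$-bounded sequences $(v_p)$ and $(w_n)$, the average
\[
T=\E_{n\le M}\ \E_{p\in\cP}v_pw_nF(pn+r)
\]
satisfies
\begin{equation}\label{eq:typeII}
|T|^4\ll\frac{\log K}{|\cP|}+\frac{P^2}{K}+P^2\eta^2 .
\end{equation}
\end{proposition}

\begin{proof}
Extend $f_1$ to $\Z$ with period $K$, and put $H=\floor{K/P^2}\ge K/(2P^2)$. Since $M\ge K^3$, the average over $n\le M$ of a $1$-bounded function of period $K^2$ is within $O(1/K)$ of its mean.

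\smallskip
\emph{Step 1: removing $f_0$ and $f_2$.}
Replace $n$ by $n+hK$ and average over $h<H$. This changes $T$ by $O(1/K)$. The argument $m=pn+r$ of $F$ becomes $m+phK$, and
\[
F(m+phK)=f_2(m_2)f_1(m_1+ph)f_0(m_0)\qquad\text{if }m_1<K-PH .
\]
As $p\nmid K$, the numbers $pn+r$ run through all residues modulo $K^2$. For each $p$, the condition on $m_1$ therefore fails for a proportion $PH/K+O(1/K)\ll1/P$ of the $n\le M$. Hence
\[
T=\E_{n\le M}\ \E_{p\in\cP}\ \E_{h<H}v_{p,n}\,w_{n+hK}\,Z_n(p,h)+O(1/P),
\]
where $v_{p,n}=v_pf_2(m_2)f_0(m_0)$ does not depend on $h$, and
\[
Z_n(p,h)=f_1\bigl(\floor{(pn+r)/K}+ph\bigr).
\]
For fixed $n$, the Cauchy--Schwarz inequality in $p$ gives
\[
\Bigl|\E_{p}\E_{h}v_{p,n}w_{n+hK}Z_n(p,h)\Bigr|^2\le\E_p\Bigl|\E_hw_{n+hK}Z_n(p,h)\Bigr|^2\le\E_{h,h'}\Bigl|\E_pZ_n(p,h)\overline{Z_n(p,h')}\Bigr| .
\]
We square once more and average over $n$. By convexity,
\begin{equation}\label{eq:box}
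|T|^4\ll\E_{h,h'<H}\ \E_{n\le M}\Bigl|\E_{p\in\cP}Z_n(p,h)\overline{Z_n(p,h')}\Bigr|^2+P^{-4}.
\end{equation}

\smallskip
\emph{Step 2: the average over $n$.}
Fix $h,h'$ and define
\[
g_p(x)=f_1\bigl(\floor{Kx+r/K}+ph\bigr)\,\overline{f_1\bigl(\floor{Kx+r/K}+ph'\bigr)},\qquad G(x)=\Bigl|\E_{p\in\cP}g_p(px)\Bigr|^2 .
\]
The square in \eqref{eq:box} equals $G(n/K^2)$. Each $g_p$ is a $1$-bounded step function on $\R/\Z$ with at most $K$ jumps, and
\[
\widehat g_p(0)=\gamma(p(h-h')),\qquad\text{where}\quad\gamma(j)=\E_{m<K}f_1(m+j)\overline{f_1(m)} .
\]
The function $G$ has at most $K\sum_{p\in\cP}p\le KP^2$ jumps on $\R/\Z$. It is thus constant on all but at most $KP^2$ of the $K^2$ intervals $[n/K^2,(n+1)/K^2)$ with $n<K^2$. Together with Lemma~\ref{le:dilates} this yields
\begin{equation}\label{eq:G}
\E_{n\le M}G(n/K^2)=\int_0^1G(x)\,dx+O\Bigl(\frac{P^2}K\Bigr)\ll\E_{p\in\cP}|\gamma(p(h-h'))|^2+\frac{\log K}{|\cP|}+\frac{P^2}{K}.
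\end{equation}

\smallskip
\emph{Step 3: the average over $h$.}
Put $c_\xi=\E_{m<K}f_1(m)\e(-\xi m/K)$. Then $|c_\xi|\le\eta$, $\sum_{\xi<K}|c_\xi|^2\le1$ and $\gamma(j)=\sum_{\xi<K}|c_\xi|^2\e(\xi j/K)$. For fixed $p$ and $h'$, the $H$ numbers $p(h-h')$ are distinct modulo $K$. By Parseval's identity,
\[
\E_{h<H}|\gamma(p(h-h'))|^2\le\frac1H\sum_{j<K}|\gamma(j)|^2=\frac KH\sum_{\xi<K}|c_\xi|^4\le2P^2\eta^2 .
\]
Inserting this and \eqref{eq:G} into \eqref{eq:box} proves \eqref{eq:typeII}, since $P^{-4}\le1/|\cP|$.
\end{proof}

\subsection{Proof of Theorem \ref{th:product}}

Put $K=k^\lambda$ and $\eta=C\exp(-c\sqrt\lambda)$. We may assume that $\lambda$ is large. For integers $i$ with $\lambda^{1/4}<i\le\lambda^{1/3}$, let $\cP_i$ be the set of primes in $(2^{i-1},2^i]$, and let $\cP$ be the union of these sets. Chebyshev's bound $|\cP_i|\gg2^i/i$ gives
\[
L:=\sum_{p\in\cP}\frac1p\gg\log\lambda .
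\]
The primes in $\cP$ exceed $k$, and $4^i\le K$. So Proposition~\ref{pr:typeII} applies to each $\cP_i$ with $P=2^i$, and the right side of \eqref{eq:typeII} is
\begin{equation}\label{eq:small}
\ll\lambda i2^{-i}+4^ik^{-\lambda}+4^i\exp(-2c\sqrt\lambda)\ll1/\lambda .
\end{equation}

Let $N$ be large in terms of $k$ and $\lambda$, let $r\ge0$, and put $U=\sum_{n\le N}u(n)F(n+r)$. Setting $f_2(m)=0$ for $m\ge\floor{(N+r)/K^2}$ changes $U$ by $O(K^2)$ and leaves $F$ a $(K,\eta)$-product. We may therefore assume that $F$ vanishes beyond $N+r$.

Let $\omega_\cP(n)$ count the primes in $\cP$ that divide $n$. This function is periodic. By the Chinese remainder theorem it has mean $L$ and variance $\sum_{p\in\cP}\frac1p(1-\frac1p)\le L$. Hence $\sum_{n\le N}|\omega_\cP(n)-L|\ll N\sqrt L$, and
\[
LU=\sum_{p\in\cP}\ \sum_{n\le N/p}u(pn)F(pn+r)+O(N\sqrt L).
\]
We have $u(pn)=u(p)u(n)$ unless $p\mid n$, and at most $\sum_pN/p^2\ll N$ terms have $p\mid n$. Since $F$ vanishes beyond $N+r$, the inner sum for $p\in\cP_i$ can be extended to $n\le M_i:=\floor{N/2^{i-1}}$. Thus
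\[
LU=\sum_i\sum_{p\in\cP_i}\sum_{n\le M_i}u(p)u(n)F(pn+r)+O(N\sqrt L).
\]
By Proposition~\ref{pr:typeII} and \eqref{eq:small}, the term of index $i$ is
\[
\ll\lambda^{-1/4}M_i|\cP_i|\le2\lambda^{-1/4}N\sum_{p\in\cP_i}\frac1p .
\]
Summing over $i$ and dividing by $LN$ gives $U/N\ll\lambda^{-1/4}+L^{-1/2}\ll(\log\lambda)^{-1/2}$, uniformly in $r$. This proves Theorem~\ref{th:product}, and with it Theorems~\ref{th:main} and~\ref{th:sarnak}. \qed

\end{document}
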